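\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\ud}{\underline{d}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\ip}{\lrcorner\,}

\begin{document}

\title{A short existence proof for the magnetohydrodynamical system
in bounded $\C^1$ domains of dimension $n\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Monniaux's theorem on mild solutions of the
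magnetohydrodynamical system with $L^n$ data in a bounded $\C^1$ domain of
$\R^n$, $n\ge3$. The magnetic semigroup is estimated by a reflection across the
boundary and a weighted $L^2$ inequality, and the induction term by the product
rule for scalar functions. The $L^p$ Hodge theory of $2$-forms is not used.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded $\C^1$ domain with exterior unit
normal $\nu$, and let $0<T\le\infty$. We consider the system
\begin{equation}\label{mhd}\tag{MHD}
\left\{
\begin{array}{rcl}
\partial_tu-\Delta u+d\pi+(u\cdot\nabla)u&=&\delta b\ip b\\
\partial_tb-\Delta b&=&d(u\ip b)\\
\delta u&=&0
\end{array}
\right.
\qquad\mbox{in }(0,T)\times\Omega,
\end{equation}
subject to
\begin{equation}\label{bc}\tag{BC}
u=0,\qquad \nu\wedge b=0,\qquad \nu\wedge\delta b=0
\qquad\mbox{on }(0,T)\times\partial\Omega,
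\end{equation}
and starting from $u(0)=u_0$, $b(0)=b_0$. The unknowns are a $1$-form $u$ (the
velocity), a $2$-form $b$ (the magnetic field) and a function $\pi$ (the
pressure). Up to sign conventions, which play no role below, the case $n=3$ is
the classical system of \cite{ST83}. The formulation with differential forms was
developed in \cite{M21,D22,M25}. The equations are invariant under parabolic
scaling, and $L^n$ is the critical Lebesgue space for $u$ and $b$.

Our aim is a simpler proof of the following result of S.~Monniaux \cite{M25}.
The precise statements are Theorems~\ref{thm:global} and~\ref{thm:local}.

\begin{thm}
Let $u_0\in L^n$ be solenoidal and let $b_0\in L^n$ be exact, both with the
natural boundary condition. Then \eqref{mhd}-\eqref{bc} has a mild solution on
some time interval, continuous with values in $L^n$. The solution is global when
$\|u_0\|_n+\|b_0\|_n$ is small.
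\end{thm}

The velocity is handled in \cite{M25} by two published results: the Stokes
resolvent estimate of Geng and Shen \cite{GS25} and the boundedness of the
Helmholtz projection \cite{FMM98}. We quote the same two results. The work in
\cite{M25} concerns the magnetic field. There, a trace theorem for forms and the
Jerison--Kenig theory of the Dirichlet problem lead to the Hodge decomposition of
$L^p(\Omega,\Lambda)$ for all $1<p<\infty$. The holomorphic functional calculus
of \cite{McIM18} and potential operators for the de~Rham complex then give the
$L^p$-$L^q$ bounds for the magnetic semigroup. Finally, an algebraic identity
(the ``magic formula'') and the Hodge projection control $d(u\ip b)$.

We replace this chain by three direct arguments.
\begin{itemize}
\item A form can be reflected across the boundary so as to respect $d$, or so as
to respect $\delta$. For a nearly flat boundary the two reflections nearly
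agree, and a Neumann series gives a Sobolev inequality
(Lemma~\ref{lem:sobolev}).
\item Iterating this inequality, starting from a weighted $L^2$ estimate, gives
all the semigroup bounds at once (Proposition~\ref{prop:maxwell}).
\item The products $u_ib$ vanish at the boundary, so their full gradients are
controlled by the Calder\'on--Zygmund inequality in $\R^n$
(Lemma~\ref{lem:product}).
\end{itemize}
These arguments need only Mikhlin's theorem, the Sobolev and Rellich embeddings,
and elementary Hilbert space and semigroup theory.

The techniques have well-known precedents. Transporting forms by bi-Lipschitz
maps is standard in the $L^2$ theory \cite{P84,AMcI04}. Perturbing $L^p$
estimates by a Neumann series goes back at least to Meyers \cite{Me63}, and
perturbation of the flat case is also the method of \cite{GS25}. The weighted
estimate is of Davies--Gaffney type \cite{Ga59}, and we derive it from the wave
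group as in \cite{CGT82}. Such estimates were combined with Sobolev embeddings to
study Hodge Laplacians on Lipschitz domains in \cite{MM09,KU15}; see
\cite[Proposition~3.1]{H17} for three-dimensional $\C^1$ domains. The idea that
the Dirichlet condition on $u$ compensates for the poor regularity of $b$ is
already in \cite{M25}. The fixed point scheme is that of Fujita and Kato
\cite{FK64,K84}, with the exponents chosen in \cite{M25}.

Let us add that the Hodge decomposition and the functional calculus obtained in
\cite{M25} have their own interest. We bypass them and do not reprove them.

\section{Functional analytic tools}

Throughout, $\|\cdot\|_p$ is the $L^p$ norm and $\langle\cdot,\cdot\rangle$ is the
$L^2$ pairing. Constants implicit in $\lesssim$ depend only on $\Omega$ and on the
exponents and indices involved. For $p\le q$ we write
\[
\theta(p,q)=n\bigl(\tfrac1p-\tfrac1q\bigr).
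\]

\subsection{The Dirichlet-Stokes operator}

Let $\mathbb L^p_\sigma$ be the space of $u\in L^p(\Omega,\R^n)$ with
${\rm div}\,u=0$ in $\Omega$ and $\nu\cdot u=0$ on $\partial\Omega$. The Helmholtz
projection $\mathbb P:L^p\to\mathbb L^p_\sigma$ is bounded for $1<p<\infty$
\cite[Theorem~11.1]{FMM98}. The second result we quote is the following.

\begin{thm}[{\cite[Theorem~1.1 and Corollary~1.3]{GS25}}]
Let $1<p<\infty$ and $\frac\pi2<\omega<\pi$. For $\lambda\ne0$ with
$|\arg\lambda|<\omega$ and $f\in L^p$, the problem
$\lambda u-\Delta u+\nabla\pi=f$, ${\rm div}\,u=0$ has a unique solution
$(u,\pi)\in W^{1,p}_0\times L^p$ with $\int_\Omega\pi=0$, and
\[
|\lambda|\,\|u\|_p+|\lambda|^{1/2}\|\nabla u\|_p\le C(\Omega,p,\omega)\|f\|_p .
\]
The associated Stokes operator $S$ is the negative generator of a bounded
analytic semigroup on $\mathbb L^p_\sigma$.
\end{thm}

By uniqueness, these semigroups are consistent as $p$ varies.

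\begin{corollary}\label{cor:stokes}
Let $1<p\le q<\infty$, $f\in\mathbb L^p_\sigma$ and $t>0$. Then
$e^{-tS}f\in\mathbb L^q_\sigma\cap W^{1,q}_0$ and
\[
\|e^{-tS}f\|_q+\sqrt t\,\|\nabla e^{-tS}f\|_q\lesssim t^{-\theta(p,q)/2}\|f\|_p .
\]
\end{corollary}

\begin{proof}
The Cauchy integral for $e^{-tS}$ gives the case $q=p$. If
$\theta=\theta(p,q)\le1$, the Gagliardo--Nirenberg inequality
$\|v\|_q\lesssim\|v\|_p^{1-\theta}\|\nabla v\|_p^\theta$ on $W^{1,p}_0$ then
gives $\|e^{-tS}f\|_q\lesssim t^{-\theta/2}\|f\|_p$. The general statement
follows by composing finitely many of these bounds.
\end{proof}

\subsection{Differential forms and a Sobolev inequality}

Let $\Lambda=\Lambda^0\oplus\dots\oplus\Lambda^n$ be the exterior algebra of
$\R^n$, with exterior product $\wedge$ and interior product $\lrcorner$. Put
$d=\nabla\wedge$ and $\delta=-\nabla\lrcorner$, so that $d^2=\delta^2=0$ and
$d\delta+\delta d=-\Delta$. For a scalar Lipschitz function $\phi$,
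\begin{equation}\label{eq:leibniz}
d(\phi w)=\phi\,dw+\nabla\phi\wedge w,\qquad
\delta(\phi w)=\phi\,\delta w-\nabla\phi\ip w .
\end{equation}
If $1<p<\infty$ and $v\in L^p(\R^n,\Lambda)$ has compact support, then
$\nabla v=\nabla(-\Delta)^{-1}(\delta dv+d\delta v)$. The boundedness of the
Riesz transforms therefore gives
\begin{equation}\label{eq:cz}
\|\nabla v\|_p\lesssim\|dv\|_p+\|\delta v\|_p .
\end{equation}

On $\Omega$ we use the spaces
\begin{gather*}
\Dom_p(\delta)=\{w\in L^p;\ \delta w\in L^p\},\qquad
\Dom_p(\ud)=\{w\in L^p;\ dw\in L^p,\ \nu\wedge w=0\},\\
\V_p=\Dom_p(\ud)\cap\Dom_p(\delta),\qquad
\Ran_p=\{da;\ a\in\Dom_p(\ud)\mbox{ is a $1$-form}\},
\end{gather*}
and $\ud$ is the restriction of $d$ to $\Dom_p(\ud)$. The space $\Ran_p$ is
written $\Ran_p(\ud)_{|\Lambda^2}$ in \cite{M25}. The condition $\nu\wedge w=0$
has its usual weak meaning: if $w$ and $dw$ are extended by zero, the second is
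still the exterior derivative of the first in $\R^n$. In particular $\ud^2=0$,
$W^{1,p}_0\subset\Dom_p(\ud)$, and $\V_p$ is stable under multiplication by
Lipschitz functions.

Forms in $\V_2$ need not belong to $H^1$ in a $\C^1$ domain \cite{C19}. They
nevertheless satisfy the expected Sobolev inequality. The next lemma is the only
place in the treatment of $b$ where we need more than a Lipschitz boundary.

\begin{lemma}\label{lem:sobolev}
Let $2\le p\le q<\infty$ with $\theta=\theta(p,q)\le1$. Then $\V_p\subset L^q$,
and for all $w\in\V_p$ and $0<h\le1$,
\begin{equation}\label{eq:sobolev}
\|w\|_q\lesssim h^{-\theta}\bigl(\|w\|_p+h\|dw\|_p+h\|\delta w\|_p\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Localisation.} Let $\varepsilon\in(0,1)$; it will be chosen in terms of
$n,p,q$ only. Each point of $\overline\Omega$ lies in a ball $O$ such that, after
a rigid motion, $\Omega\cap O=H\cap O$, where
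\[
H=\{x_n>\varphi(x')\},\qquad\varphi\in\C^1(\R^{n-1}),\qquad
\|\nabla\varphi\|_\infty\le\varepsilon .
\]
(For an interior point, take a half-space containing $O$.) By a partition of
unity, \eqref{eq:leibniz} and $h\le1$, we may assume that $w$ vanishes outside a
compact subset of $O$. Extend $w$, $f=dw$ and $g=\delta w$ by zero to $\R^n$. Then
$dw=f$ in $\R^n$ and $\delta w=g$ in $H$.

\smallskip
\emph{Two reflections.} The map $\sigma(x)=(x',2\varphi(x')-x_n)$ is a
volume-preserving $\C^1$ involution which exchanges the two sides of
$\partial H$. The pullback $\sigma^*$ and its adjoint $\sigma_*$ in
$L^2(\R^n,\Lambda)$ are
\[
\sigma^*v=A\,(v\circ\sigma),\qquad\sigma_*v=A^\top(v\circ\sigma),
\]
where $A=A(x')$ is the matrix by which the transposed Jacobian of $\sigma$ acts
on $\Lambda$. The entries of $A$ are polynomials in $\nabla\varphi$, and $A$ is
diagonal when $\nabla\varphi=0$. Hence $|A-A^\top|\le C_n\varepsilon$. Set
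\[
W=w-\sigma^*w,\qquad\widetilde W=w-\sigma_*w .
\]
Since $w=\mathbf 1_HW$, we have
\begin{equation}\label{eq:J}
W-\widetilde W=JW,\qquad\mbox{where } Jv=(\sigma_*-\sigma^*)(\mathbf 1_Hv),
\end{equation}
and $J$ has norm at most $C_n\varepsilon$ on every Lebesgue space. We claim that
\begin{equation}\label{eq:reflect}
dW=f-\sigma^*f\qquad\mbox{and}\qquad\delta\widetilde W=g-\sigma_*g
\qquad\mbox{in }\R^n .
\end{equation}

Recall that $d\rho^*\psi=\rho^*d\psi$ when $\psi$ is a smooth form and $\rho$ is a
Lipschitz map, as one sees by mollifying $\rho$. Taking $\rho=\sigma$ and
mollifying $w$ gives the first identity. For the second, take
$\psi\in\C_c^\infty(\R^n,\Lambda)$, and let $\rho$ be the Lipschitz map equal to
$\sigma$ on $H$ and to the identity elsewhere. The form $v=\psi-\rho^*\psi$
satisfies, in $\R^n$,
\[
v=\mathbf 1_H(\psi-\sigma^*\psi),\qquad dv=\mathbf 1_H(d\psi-\sigma^*d\psi).
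\]
Both forms are bounded with compact support in $\overline H$. Translating upwards
and mollifying, we find $v_k\in\C_c^\infty(H,\Lambda)$ with $v_k\to v$ and
$dv_k\to dv$ in $L^2$. Thus $\langle w,dv\rangle=\langle g,v\rangle$. As $w$ and
$g$ vanish outside $H$,
\[
\langle\widetilde W,d\psi\rangle=\langle w,dv\rangle=\langle g,v\rangle
=\langle g-\sigma_*g,\psi\rangle ,
\]
which proves \eqref{eq:reflect}.

\smallskip
\emph{The Neumann series.} On $\R^n$, let $G=(1-h^2\Delta)^{-1}$ and
$K=h^2d\delta G$. By Mikhlin's theorem, the embedding $W^{1,p}\subset L^q$ and
scaling, $K$ is bounded on $L^p$ and on $L^q$ uniformly in $h$, while $G$ and
$h\nabla G$ map $L^p$ to $L^q$ with norm $\lesssim h^{-\theta}$. Insert
$\delta W=\delta\widetilde W+\delta JW$, which follows from \eqref{eq:J}, in the
identity $W=G(W+h^2\delta dW+h^2d\delta W)$. This gives
\[
W-KJW=Z,\qquad Z:=GW+h\delta G(h\,dW)+h\,dG(h\,\delta\widetilde W).
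\]
By \eqref{eq:reflect}, $Z\in L^p\cap L^q$ and $\|Z\|_q$ is bounded by a constant
times the right-hand side of \eqref{eq:sobolev}. Choose $\varepsilon$ so that $KJ$
has norm at most $\frac12$ on both $L^p$ and $L^q$. Then
$W=\sum_{k\ge0}(KJ)^kZ$ in $L^p$, and the series also converges in $L^q$. Hence
$\|w\|_q\le\|W\|_q\le2\|Z\|_q$.
\end{proof}

Applying the lemma finitely many times with $h=1$, we obtain, for $2\le p<\infty$,
\begin{equation}\label{eq:boot}
a\in\V_2\ \mbox{ and }\ da,\,\delta a\in L^p\quad\Longrightarrow\quad a\in\V_p .
\end{equation}

\subsection{The magnetic semigroup}

We use the standard $L^2$ formalism (see for instance \cite{AMcI04,McIM18}). The
operators $\ud$ and $\delta$ are adjoint to each other in $L^2(\Omega,\Lambda)$,
and their ranges are orthogonal. The operator $D=\ud+\delta$ with domain $\V_2$ is
self-adjoint. The Hodge Laplacian $L=D^2=\ud\delta+\delta\ud$ preserves degrees,
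and $e^{-tL}\ud a=\ud e^{-tL}a$ for $a\in\Dom_2(\ud)$. In particular $e^{-tL}$
maps $\Ran_2$ into itself.

\begin{lemma}\label{lem:range}
For $2\le p<\infty$, we have $\Ran_p=\Ran_2\cap L^p$, and this space is closed in
$L^p$. There is $c>0$ such that $\|e^{-tL}f\|_2\le e^{-ct}\|f\|_2$ for all
$f\in\Ran_2$ and $t\ge0$.
\end{lemma}

\begin{proof}
A bounded subset of $\V_2$ is bounded in $H^1_{\rm loc}(\Omega)$ by
\eqref{eq:leibniz} and \eqref{eq:cz}. It is also bounded in some $L^q(\Omega)$
with $q>2$, by Lemma~\ref{lem:sobolev}. It is therefore relatively compact in
$L^2(\Omega)$. So $D$ has compact resolvent, and $L\ge c>0$ on $(\ker D)^\perp$.

Let $f$ be in the $L^2$ closure of $\Ran_2$. Then $f$ is orthogonal to
$\ker\delta\supset\ker D$. This gives the exponential decay, and also shows that
$f=\ud\delta v+\delta\ud v$ for some $2$-form $v$ in the domain of $L$. The form
$\delta\ud v=f-\ud\delta v$ is both in $\ker\delta$ and orthogonal to it, so it
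vanishes. Thus $f=\ud a$ with $a=\delta v\in\V_2$ and $\delta a=0$. This proves
that $\Ran_2$ is closed. If moreover $f\in L^p$, then $a\in\V_p$ by
\eqref{eq:boot}, so $f\in\Ran_p$. The inclusion $\Ran_p\subset\Ran_2\cap L^p$ is
obvious.
\end{proof}

\begin{proposition}\label{prop:maxwell}
Let $2\le p\le q<\infty$, $f\in\Ran_p$ and $t>0$. Then $e^{-tL}f\in\Ran_q$ and
\begin{equation}\label{eq:maxwell}
\|e^{-tL}f\|_q+\sqrt t\,\|\delta e^{-tL}f\|_q\lesssim t^{-\theta(p,q)/2}\|f\|_p .
\end{equation}
The semigroup $(e^{-tL})_{t\ge0}$ is strongly continuous on $\Ran_p$. Its negative
generator is $M_p=\ud\delta$, with domain $\{b\in\Ran_p;\ \delta b\in\Dom_p(\ud)\}$.
\end{proposition}

Thus $M_p$ is the operator of \cite{M25}, namely the Hodge Laplacian on $\Ran_p$
with the boundary conditions \eqref{bc}.

\begin{proof}
Suppose first that $h=\sqrt t\le1$, and put
\[
b_j=(hD)^je^{-h^2D^2}f\in\V_2,\qquad j\ge0 .
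\]
Since $db_0=0$, we have $b_1=h\delta b_0$, $b_2=h\,db_1$, and so on. For each $j$,
one of the forms $h\,db_j$, $h\delta b_j$ equals $b_{j+1}$ and the other vanishes.
For $y\in\R^n$, let $\chi(x)=\chi_y(x)=e^{-|x-y|/h}$, so that
$h|\nabla\chi|\le\chi$. All constants below are independent of $y$ and $h$.

\smallskip
\emph{A weighted $L^2$ bound.} Let $z(s)=e^{isD}z_0$ with $z_0\in\V_2$. By
\eqref{eq:leibniz}, $|[D,\chi]z|=|\nabla\chi|\,|z|\le h^{-1}\chi|z|$. Since
$\langle D(\chi z),\chi z\rangle$ is real,
\[
\Bigl|\frac{\rm d}{{\rm d}s}\|\chi z\|_2^2\Bigr|
=2\bigl|{\rm Re}\,\langle i[D,\chi]z,\chi z\rangle\bigr|\le\frac2h\|\chi z\|_2^2 .
\]
By Gronwall's lemma and density, $\|\chi e^{ishD}f\|_2\le e^{|s|}\|\chi f\|_2$.
Now $\lambda^je^{-\lambda^2}=\int_\R k_j(s)e^{is\lambda}\,{\rm d}s$, where $k_j(s)$
is a polynomial times $e^{-s^2/4}$. The spectral theorem gives
\[
\|\chi b_j\|_2\le\Bigl(\int_\R|k_j(s)|e^{|s|}\,{\rm d}s\Bigr)\|\chi f\|_2
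\lesssim\|\chi f\|_2,\qquad j\ge0 .
\]

\emph{Raising the exponent.} Let $2\le p_1\le p_2<\infty$ with
$\theta(p_1,p_2)\le1$. Lemma~\ref{lem:sobolev}, applied to $\chi b_j$, and
\eqref{eq:leibniz} yield
\[
\|\chi b_j\|_{p_2}\lesssim h^{-\theta(p_1,p_2)}
\bigl(\|\chi b_j\|_{p_1}+\|\chi b_{j+1}\|_{p_1}\bigr).
\]
After finitely many such steps we reach
\begin{equation}\label{eq:weighted}
\|\chi_yb_j\|_q\lesssim h^{-\theta(2,q)}\|\chi_yf\|_2 .
\end{equation}

\emph{Removing the weight.} Take the $L^q(\R^n)$ norm of \eqref{eq:weighted} in
the variable $y$. On the left we get a constant multiple of $h^{n/q}\|b_j\|_q$.
On the right, $\|\chi_yf\|_2^2=(\chi_0^2*|f|^2)(y)$, with $f$ extended by zero.
Young's inequality with $\frac1m=1+\frac2q-\frac2p$ gives
\[
\bigl\|\chi_0^2*|f|^2\bigr\|_{q/2}^{1/2}\le\|\chi_0^2\|_m^{1/2}\|f\|_p
\lesssim h^{\frac n2-\theta(p,q)}\|f\|_p .
\]
Since $\frac n2-\theta(2,q)=\frac nq$, we conclude that
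$\|b_j\|_q\lesssim h^{-\theta(p,q)}\|f\|_p$. For $j=0,1$ this is
\eqref{eq:maxwell}.

\smallskip
For $t>1$, apply the case $t=1$, $p=2$ to $e^{-(t-1)L}f$. By
Lemma~\ref{lem:range}, the left-hand side of \eqref{eq:maxwell} is then
$\lesssim\sqrt t\,e^{-ct}\|f\|_2$, which is enough because $\Omega$ is bounded.
The same lemma shows that $e^{-tL}f\in\Ran_q$ for all $t>0$.

Finally, the orbit $t\mapsto e^{-tL}f$ is bounded in $L^p$ and continuous in
$L^2$, hence weakly continuous in $L^p$. A weakly continuous semigroup is strongly
continuous \cite[Theorem~I.5.8]{EN00}. Its negative generator is the part of $L$
in $\Ran_p$, and \eqref{eq:boot} with $a=\delta b$ shows that this part is $M_p$.
\end{proof}

\subsection{The induction term}

From now on $r=\frac{2n}3$. Thus $\frac1r=\frac1n+\frac1{2n}$, and $r\ge2$ because
$n\ge3$.

\begin{lemma}\label{lem:product}
Let $u\in W^{1,n}_0(\Omega,\Lambda^1)$ and $b\in L^{2n}(\Omega,\Lambda^2)$, with
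$db=0$ and $\delta b\in L^n$. Then $u\ip b\in W^{1,r}_0$ and
\[
\|\nabla(u\ip b)\|_r\lesssim\|\nabla u\|_n\|b\|_{2n}+\|u\|_{2n}\|\delta b\|_n .
\]
In particular $d(u\ip b)\in\Ran_r$, with the same bound.
\end{lemma}

\begin{proof}
For a scalar function $\phi\in\C_c^\infty(\Omega)$, the form $\phi b$ has compact
support in $\Omega$. By \eqref{eq:cz}, \eqref{eq:leibniz} and H\"older's
inequality, $\phi b\in W^{1,r}_0$ and
\[
\|\nabla(\phi b)\|_r\lesssim\|\nabla\phi\|_n\|b\|_{2n}+\|\phi\|_{2n}\|\delta b\|_n .
\]
Since $W^{1,n}_0\subset L^{2n}$, this extends by density to all
$\phi\in W^{1,n}_0$. Apply it to the components of $u=\sum_iu_ie_i$, and use
$u\ip b=\sum_ie_i\ip(u_ib)$.
\end{proof}

\section{Existence results in critical spaces}

\subsection{Mild solutions}

We treat the pair $U=(u,b)$ as a single unknown. Set
\[
\E_p=\mathbb L^p_\sigma\times\Ran_p,\qquad\|U\|_p=\|u\|_p+\|b\|_p,\qquad
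\partial U=(\nabla u,\delta b),
\]
and $\T(t)U=(e^{-tS}u,e^{-tL}b)$. By Corollary~\ref{cor:stokes} and
Proposition~\ref{prop:maxwell}, $\T$ is a strongly continuous semigroup on $\E_p$
for $2\le p<\infty$, and
\begin{equation}\label{eq:linear}
\|\T(t)U\|_q+\sqrt t\,\|\partial\T(t)U\|_q\lesssim t^{-\theta(p,q)/2}\|U\|_p,
\qquad 2\le p\le q<\infty,\quad t>0 .
\end{equation}
For $U=(u,b)$ and $U'=(u',b')$, define
\begin{align*}
F(U,U')&=\Bigl(\mathbb P\bigl(\delta b\ip b'-(u\cdot\nabla)u'\bigr),\ d(u\ip b')\Bigr),\\
B(U,U')(t)&=\int_0^t\T(t-s)F\bigl(U(s),U'(s)\bigr)\,{\rm d}s .
\end{align*}
A \emph{mild solution} of \eqref{mhd}-\eqref{bc} with initial value
$U_0=(u_0,b_0)\in\E_n$ is a function $U\in\C([0,T);\E_n)$ such that $F(U,U)$ takes
values in $\E_r$ on $(0,T)$ and
\begin{equation}\label{eq:mild}
U(t)=\T(t)U_0+B(U,U)(t),\qquad 0\le t<T .
\end{equation}
These are the integral equations of \cite[\S3.1]{M25}. There a projection onto
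$\Ran_r$ is written in front of $d(u\ip b)$. It acts as the identity, since
$d(u\ip b)$ already belongs to $\Ran_r$.

Let $Y$ be the Banach space of $U\in\E_{2n}$ with $u\in W^{1,n}_0$ and
$\delta b\in L^n$. It embeds continuously in $\E_n$, and it carries the equivalent
norms
\[
|U|_t=t^{1/4}\|U\|_{2n}+t^{1/2}\|\partial U\|_n,\qquad t>0 .
\]
H\"older's inequality, the boundedness of $\mathbb P$ and Lemma~\ref{lem:product}
show that $F$ maps $Y\times Y$ into $\E_r$, with
\begin{equation}\label{eq:F}
\|F(U,U')\|_r\lesssim\|U\|_{2n}\|\partial U'\|_n+\|\partial U\|_n\|U'\|_{2n}
\le t^{-3/4}|U|_t|U'|_t .
\end{equation}
We solve \eqref{eq:mild} in the Banach space
\[
\X_T=\Bigl\{U\in\C((0,T);Y);\ \ \|U\|_{\X_T}:=\sup_{0<t<T}|U(t)|_t<\infty,\ \
\lim_{t\to0}|U(t)|_t=0\Bigr\}.
\]
The next two lemmas are routine consequences of \eqref{eq:linear} and
\eqref{eq:F}. They are proved in the Appendix.

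\begin{lemma}\label{lem:data}
There is $\gamma>0$ such that, for every $U_0\in\E_n$, the function $\T(\cdot)U_0$
belongs to $\X_\infty$ and has norm at most $\gamma\|U_0\|_n$.
\end{lemma}

\begin{lemma}\label{lem:bilinear}
There is $\beta>0$ such that, for all $T\in(0,\infty]$ and $U,U'\in\X_T$, the
function $B(U,U')$ belongs to $\X_T\cap\C([0,T);\E_n)$, vanishes at $t=0$, and
satisfies $\|B(U,U')\|_{\X_T}\le\beta\|U\|_{\X_T}\|U'\|_{\X_T}$.
\end{lemma}

\subsection{Global existence}

\begin{theorem}\label{thm:global}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded $\C^1$ domain. There is
$\varepsilon>0$ with the following property. If
$(u_0,b_0)\in\mathbb L^n_\sigma\times\Ran_n$ and
$\|u_0\|_n+\|b_0\|_n\le\varepsilon$, then for every $T\in(0,\infty]$ the system
\eqref{mhd}-\eqref{bc} has a mild solution
$(u,b)\in\C([0,T);\mathbb L^n_\sigma\times\Ran_n)$ with initial value $(u_0,b_0)$.
\end{theorem}

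\begin{proof}
Take $\varepsilon=\frac1{8\beta\gamma}$. By Lemma~\ref{lem:data},
\begin{equation}\label{eq:small}
\|\T(\cdot)U_0\|_{\X_T}\le\frac1{8\beta}.
\end{equation}
By Lemma~\ref{lem:bilinear}, the map $U\mapsto\T(\cdot)U_0+B(U,U)$ then sends the
closed ball of radius $\frac1{4\beta}$ in $\X_T$ into itself, with Lipschitz
constant at most $\frac12$. Its fixed point $U$ solves \eqref{eq:mild}. Both
$\T(\cdot)U_0$ and $B(U,U)$ belong to $\C([0,T);\E_n)$, hence so does $U$.
\end{proof}

\subsection{Local existence}

\begin{theorem}\label{thm:local}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded $\C^1$ domain. For every
$(u_0,b_0)\in\mathbb L^n_\sigma\times\Ran_n$ there is $T>0$ such that
\eqref{mhd}-\eqref{bc} has a mild solution
$(u,b)\in\C([0,T);\mathbb L^n_\sigma\times\Ran_n)$ with initial value $(u_0,b_0)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:data}, $|\T(t)U_0|_t\to0$ as $t\to0$. So \eqref{eq:small} holds
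for small $T$, and the preceding proof used nothing else.
\end{proof}

\appendix

\section{Deferred proofs}

Let $p\in\{r,n\}$. The map $(t,\Psi)\mapsto\T(t)\Psi$ is continuous from
$(0,\infty)\times\E_p$ to $Y$. Indeed, for $t>\eta>0$ we have
$\T(t)=\T(\eta)\T(t-\eta)$, where $\T(\eta):\E_p\to Y$ is bounded and $\T$ is
strongly continuous on $\E_p$.

\subsection{The free evolution}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
Continuity in $Y$ has just been shown. The bound
$|\T(t)U_0|_t\le\gamma\|U_0\|_n$ is \eqref{eq:linear} with $p=n$ and
$q\in\{n,2n\}$. For $\eta>0$, it gives
\[
|\T(t)U_0|_t\le\gamma\|U_0-\T(\eta)U_0\|_n+|\T(t+\eta)U_0|_t .
\]
The last term tends to $0$ with $t$, because $\T(t+\eta)U_0$ stays bounded in $Y$.
Letting $\eta\to0$ afterwards, we get $|\T(t)U_0|_t\to0$.
\end{proof}

\subsection{The bilinear term}

\begin{proof}[Proof of Lemma~\ref{lem:bilinear}]
Write $\Psi(s)=F(U(s),U'(s))$ and $B=B(U,U')$. By \eqref{eq:F}, $\Psi$ is
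continuous from $(0,T)$ to $\E_r$, and
$\|\Psi(s)\|_r\lesssim s^{-3/4}\|U\|_{\X_t}\|U'\|_{\X_t}$ for $0<s<t$. The
substitution $s=t\tau$ gives
\[
B(t)=\int_0^1t\,\T\bigl(t(1-\tau)\bigr)\Psi(t\tau)\,{\rm d}\tau .
\]
Apply \eqref{eq:linear} with $p=r$, noting that $\theta(r,n)=\frac12$ and
$\theta(r,2n)=1$. All powers of $t$ cancel, and we obtain
\begin{multline*}
\|B(t)\|_n+|B(t)|_t\\
\lesssim\|U\|_{\X_t}\|U'\|_{\X_t}
\int_0^1\Bigl((1-\tau)^{-1/4}+(1-\tau)^{-1/2}+(1-\tau)^{-3/4}\Bigr)
\tau^{-3/4}\,{\rm d}\tau .
\end{multline*}
The integral is finite, which gives $\beta$ independently of $T$. For fixed
$\tau\in(0,1)$, the integrand defining $B(t)$ is continuous in $t$ with values in
$Y$. Dominated convergence therefore shows that $B\in\C((0,T);Y)$. Finally
$\|U\|_{\X_t}\to0$ as $t\to0$, so $\|B(t)\|_n+|B(t)|_t\to0$. Hence
$B\in\X_T\cap\C([0,T);\E_n)$ and $B(0)=0$.
\end{proof}

\end{document}
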